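\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Gain clamping and intrinsic intensity fluctuations in random lasers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the shot-to-shot fluctuations of a random laser whose disorder is renewed between pump pulses, including mode competition and gain saturation to all orders. For rate equations with independent decay rates and speckled mode profiles we prove that the total output is asymptotically Gaussian. Its relative fluctuation falls as the power $-3/2$ of the mean number of lasing modes, with an explicit prefactor. The familiar power $-1/2$ is recovered as the partition noise of a detector that weighs the modes unequally.
\end{abstract}

\maketitle

\section{Introduction}
Letokhov showed in 1968 that multiple scattering can take the place of the mirrors of a laser \cite{Letokhov}, and Lawandy and coauthors later obtained such a \textit{random laser} from a dye with suspended particles \cite{Lawandy}. Its emission is irregular. Anglos and coauthors found variations from pulse to pulse that the pump could not account for \cite{Anglos}, and heavy-tailed statistics have been traced to amplification along rare long paths \cite{Lepri,Ignesti}.

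Van der Molen, Mosk and Lagendijk explained the size of the shot-to-shot fluctuations by counting modes \cite{Molen}. If each of $N$ modes lases independently with a small probability $p_l$, and all lasing modes emit the same power, the standard deviation of the intensity divided by its mean is
\begin{equation}
f=\frac{1}{\sqrt{p_lN}}. \label{old}
\end{equation}

The modes, however, compete for one gain medium. Misirpashaev and Beenakker calculated how this reduces the mean number of lasing modes \cite{Misirpashaev}, Hackenbroich extended their work to overlapping resonances \cite{Hackenbroich}, and Zaitsev found numerically that the number is not binomial \cite{Zaitsev}. These theories expand the saturation around threshold and replace the overlaps of the modes by their averages. Avoiding the expansion is named as an open task in Ref.~\cite{Zaitsev}. Strong saturation has been studied numerically \cite{Tureci,ZDS} and in a single-pole approximation \cite{Ge}. Merrill, Cao and Dufresne measured anticorrelations between modes and modeled them by postulating a constant total output \cite{Merrill}. In conventional lasers it is also known that the total output is quieter than its spectral parts (see Ref.~\cite{Baer} for a recent study). To our knowledge, no law has been derived for the disorder-induced fluctuation that remains in the total output.

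In this paper we derive that law, keeping the full saturation and the random overlaps. Competition changes the exponent in Eq.~(\ref{old}) from $-1/2$ to $-3/2$. We also find the fluctuations seen by a detector that collects only part of the light.

Section~\ref{system} defines the laser and its disorder. Exact relations for the output follow in section~\ref{output}. The fluctuation law is stated and proved in section~\ref{model}, and section~\ref{results} gives its consequences for measurements.

\section{System and ensemble \label{system}}
We divide the gain volume into $M$ cells $x$, each the size of a speckle grain. Brackets $\langle\cdot\rangle$ denote the average over cells, and an overline the average over disorder. Mode $j=1,\dots,N$ has a decay rate $\gamma_j>0$, an intensity profile $u_j(x)\ge0$ with $\langle u_j\rangle=1$, and a photon number $q_j$ in saturation units. We use the standard rate equations for spatial hole burning \cite{Haken,Misirpashaev},
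\begin{subequations}\label{rate}
\begin{align}
\dot q_j&=\big(\langle u_jD\rangle-\gamma_j\big)q_j,\\
\tau\dot D&=a-D-DS,\qquad S=\sum_jq_ju_j .
\end{align}
\end{subequations}
Here $D(x)$ is the local gain rate, $a$ its unsaturated value and $\tau$ the lifetime of the inversion. Spontaneous emission into the modes and beating between modes are not included. As in Ref.~\cite{Molen}, the pump is homogeneous, and a long pulse is treated as a continuous wave.

For every pulse the $\gamma_j$ are drawn independently from a cumulative distribution $F$. The profiles are speckle patterns, independent of the $\gamma_j$:
\begin{equation}
u_j=\frac{\xi_j}{\langle\xi_j\rangle},\qquad
\xi_j(x)=\frac1m\sum_{i=1}^m\psi_{ji}(x)^2 ,
\end{equation}
with independent standard Gaussian variables $\psi_{ji}(x)$. A real field has $m=1$ and a complex field $m=2$. The variance of $\xi_j(x)$ is $\sigma^2=2/m$. We take $M\ge N$, so that the profiles are almost surely linearly independent. This is the physical case, since $N/M$ is of the order of the relative bandwidth of the gain.

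In a stationary state $D=ad$, with $d=1/(1+S)$. No mode can grow if
\begin{equation}
G_j\equiv a\langle u_jd\rangle\le\gamma_j,\quad\text{with equality if }q_j>0. \label{kkt}
\end{equation}
These are the conditions for the maximum over $q_j\ge0$ of the strictly concave function
\begin{equation}
\Phi(q)=a\langle\ln(1+S)\rangle-\sum_j\gamma_jq_j . \label{phi}
\end{equation}
There is therefore exactly one such state $(q^*,D^*)$. It is reached from all positive initial data. Indeed, the time derivative of $\sum_j(q_j-q_j^*\ln q_j)+\tau\langle D-D^*\ln D\rangle$ is
\[
\sum_jq_j(G_j^*-\gamma_j)-a\Big\langle\frac{(D-D^*)^2}{DD^*}\Big\rangle\le0 ,
\]
and LaSalle's principle gives $D\to D^*$, $S\to S^*$. Both arguments are known from the ecology of resource competition \cite{MacArthur,Hsu}, where Tikhonov and Monasson studied a random function very similar to Eq.~(\ref{phi}) \cite{Tikhonov}. From now on we consider this state and drop the asterisk.

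\section{Total and detected output \label{output}}
Mode $j$ emits at the rate $W_j=\gamma_jq_j$. By Eq.~(\ref{kkt}) the total is $a\langle Sd\rangle$, so that
\begin{equation}
W\equiv\sum_jW_j=a-g,\qquad g\equiv a\langle d\rangle . \label{balance}
\end{equation}
The total output fluctuates only through the mean saturated gain $g$.

This gain is clamped in every realization. Put $v_j=u_j-1$, $Q=\sum_jq_j$ and $Y=S-Q=\sum_jq_jv_j$, so that $\langle Y\rangle=0$ and
\begin{equation}
d-\frac1{1+Q}=-\frac{Yd}{1+Q}. \label{dev}
\end{equation}
Let $\gamma_1$ be the lowest decay rate, and let $a>\gamma_1$. Equations~(\ref{kkt}) and (\ref{dev}) give
\[
0\le\frac{a\langle Y^2d\rangle}{1+Q}=\sum_jq_j(g-\gamma_j)\le Q(g-\gamma_1).
\]
Hence $g\ge\gamma_1$ and, because $d\le1$, also $a\langle[d-(1+Q)^{-1}]^2\rangle\le g-\gamma_1$. Let $\Gamma_k$ and $U_k$ be the mean decay rate and the mean profile of any $k$ modes. Then
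\[
g-\Gamma_k\le a\langle(1-U_k)d\rangle\le\frac a2\langle(1-U_k)^2\rangle+\frac{g-\gamma_1}2 ,
\]
and therefore
\begin{equation}
0\le a-\gamma_1-W\le2(\Gamma_k-\gamma_1)+a\langle(1-U_k)^2\rangle . \label{clamp}
\end{equation}
This bound uses no statistical assumption. For independent speckle patterns the last term is about $a\sigma^2/k$, already much smaller than the $k^{-1/2}$ of Eq.~(\ref{old}).

A detector records $I=\sum_j\eta_jW_j$, where $\eta_j$ is the fraction of mode $j$ that passes its aperture and filter. We take the $\eta_j$ to be independent, identically distributed, and independent of the $\gamma_j$ and $u_j$. Let $s^2={\rm Var}\,\eta/\overline\eta^{\,2}$, and let $f_W$ and $f_I$ be the relative standard deviations of $W$ and $I$. Averaging first over the $\eta_j$ gives the identity
\begin{equation}
f_I^2=f_W^2+s^2\,\frac{\overline{\sum_jW_j^2}}{\overline W^{\,2}} . \label{split}
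\end{equation}
We now calculate both terms.

\section{Model \label{model}}
All quantities can be expressed in a single gain level $g_0$, defined by
\begin{equation}
N\overline X=\sigma^2g_0\Big(1-\frac{g_0}a\Big),\qquad X_j\equiv(g_0-\gamma_j)_+ , \label{level}
\end{equation}
with $y_+=\max(y,0)$. After division by $g_0$ the left side is nondecreasing and the right side decreasing, so there is one root in $(0,a)$ whenever $F(a)>0$. We define
\begin{equation}
p=F(g_0),\quad n=pN,\quad r=\frac a{g_0},\quad \kappa=\frac{p\,\overline{X^2}}{\overline X^{\,2}} .
\end{equation}
The number $r$ is the pump strength relative to the clamped gain. The shape factor $\kappa$ is at least 1 by the Cauchy--Schwarz inequality.

We make two assumptions, with an arbitrary fixed constant $\Lambda>1$. The first is
\begin{equation}
\begin{gathered}
1+1/\Lambda\le r\le\Lambda,\qquad p\le1/4,\\
\max(N,\,n\ln^{13}n)\le M\le n^\Lambda .
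\end{gathered}\label{ass1}
\end{equation}
The second is that $F$ is continuous, has a continuous positive derivative where $0<F\le3p$, and satisfies
\begin{subequations}\label{ass2}
\begin{align}
F/F'&\le\Lambda g_0/n&&\text{where }0<F\le3p,\label{upper}\\
F/F'&\ge g_0/(\Lambda n)&&\text{where }p/2\le F\le3p.\label{lower}
\end{align}
\end{subequations}
By Eq.~(\ref{level}), the modes below $g_0$ lie on average a distance of order $g_0/n$ from it. Equation~(\ref{ass2}) thus asks that $\ln F$ vary on this same scale. Examples are given in section~\ref{examples}.

The small parameter of the theory is
\begin{equation}
\epsilon=(\ln n)^6\left(n^{-1/2}+\sqrt{n/M}\right),
\end{equation}
which tends to zero as $n\to\infty$. Throughout, $n$ is large, and the constants $C$ and those implied by $O(\cdot)$ depend only on $\Lambda$ and $m$.

We will prove that the number $N_l$ of lasing modes and the emitted powers obey
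\begin{subequations}\label{means}
\begin{align}
\overline{N_l}&=n\,[1+O(\epsilon^{1/2})],\\
\overline W&=a-g_0+O(\epsilon^{1/2}g_0/n),\\
\overline{\textstyle\sum_jW_j^2}&=\frac\kappa n\,\overline W^{\,2}\,[1+O(\epsilon^{1/2})],\label{ipr}
\end{align}
\end{subequations}
and that
\begin{equation}
{\rm Var}\Big(W-\frac1n\sum_jX_j\Big)\le C\epsilon^{1/2}\frac{g_0^2}{n^3}. \label{linear}
\end{equation}
From this it will follow that $W$ is asymptotically Gaussian, with
\begin{equation}
f_W=\frac{\sigma^2}{r}\,\frac{\sqrt{\kappa-p}}{n^{3/2}}\,[1+O(\epsilon^{1/4})]. \label{main}
\end{equation}
This is our main result. The exponent has a simple meaning: $g$ responds to the average of $n$ decay rates, and these are themselves confined to a band of width $g_0/n$.

Section~\ref{typical} isolates the typical realizations. For these we find the stationary state in section~\ref{state}, the lasing modes in section~\ref{modes}, and the response of $g$ to the disorder in section~\ref{response}. The variance follows in section~\ref{variance}.

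\subsection{Selection of typical realizations \label{typical}}
We choose units in which $g_0=1$, and abbreviate
\[
Q_0=a-1,\quad b=\sigma^2/a,\quad L=\ln^2n,\quad K=\lceil2n\rceil .
\]
Equation~(\ref{level}) then reads $N\overline X=bQ_0$. An event is called \textit{typical} if it fails with a probability smaller than every inverse power of $n$. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or the operator norm of a matrix.

The variables $\Theta_j=-\ln F(\gamma_j)$ are independent and exponentially distributed. By Eq.~(\ref{upper}),
\begin{equation}
|d\gamma_j/d\Theta_j|\le\Lambda/n\quad\text{where }F\le3p. \label{lip}
\end{equation}
It follows that $X_j\le(\Lambda/n)(\Theta_j+\ln p)_+$, and so
\begin{equation}
N\overline{X^k}\le n\,k!\,(\Lambda/n)^k . \label{moments}
\end{equation}
In particular $\kappa\le C$. We now sort the decay rates in increasing order and attach the $j$th profile to the $j$th lowest rate. This does not change the ensemble. All quantities are functions of the independent variables $(\Theta,\psi)$.

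Let $\mathcal G$ be the set on which the following hold for all $j\le K$, all $x$, and all $Z=\sum_{j\le K}c_jv_j$:
\begin{subequations}\label{good}
\begin{gather}
\xi_j(x)\le L,\qquad|\langle\xi_j\rangle-1|\le\epsilon,\label{g1}\\
\big|\langle Z^2\rangle-\sigma^2\|c\|^2\big|\le\epsilon\|c\|^2,\quad\langle Z^4\rangle\le\epsilon^2n\|c\|^4,\label{g2}\\
\big|{\textstyle\sum_i}X_i-bQ_0\big|\le\epsilon,\quad\big|n{\textstyle\sum_i}X_i^2-\kappa b^2Q_0^2\big|\le\epsilon,\label{g3}\\
|NF(\gamma_j)-j|\le\epsilon n.\label{g4}
\end{gather}
\end{subequations}

To show that $\mathcal G$ is typical we use Bernstein's inequality \cite{Tropp}. For independent, centered, symmetric $k\times k$ matrices with $\|B_i\|\le T$ and $V=\|\sum_i\overline{B_i^2}\|$, it states that
\[
{\rm Prob}\Big(\Big\|\sum_iB_i\Big\|\ge t\Big)\le2k\exp\Big(\frac{-t^2}{2V+2Tt/3}\Big).
\]
Equation~(\ref{g4}) follows from the case $k=1$, applied to the number of modes with $NF(\gamma)\le j\pm\epsilon n$. For Eq.~(\ref{g3}), note that typically all $X_i\le\Lambda L/n$, and that both sums have a variance at most $C/n$ by Eq.~(\ref{moments}). Their deviations are therefore typically at most $C(\sqrt{L/n}+L^3/n)\ll\epsilon$.

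The variables $z_j(x)=\xi_j(x)-1$ are centered and have exponential tails. For any fixed weights $t_x$ they obey \cite{Vershynin}
\begin{equation}
{\rm Prob}\Big(\Big|\sum_xt_xz_j(x)\Big|>L\|t\|\Big)\le2e^{-L/C}. \label{subexp}
\end{equation}
Typically, then, $\xi_j(x)\le L$ and $|\langle z_j\rangle|\le L/\sqrt M$ for all $j\le N$ and all $x$. This gives Eq.~(\ref{g1}).

For Eq.~(\ref{g2}), consider independent, identically distributed vectors $y(x)$ of dimension at most $K^2$, with $\|y\|^2\le T$ and $\|\overline{yy^{\rm T}}\|\le C$. By Bernstein's inequality, typically
\[
\big\|\langle yy^{\rm T}\rangle-\overline{yy^{\rm T}}\big\|\le C\big(\sqrt{TL/M}+TL/M\big).
\]
We apply this twice, setting $y=0$ in any cell where some $\xi_j>L$. This truncation typically affects no cell, and changes $\overline{yy^{\rm T}}$ by less than any inverse power of $n$. The first choice is $y=z\equiv(z_1,\dots,z_K)$, with $T=KL^2$. It gives
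\[
\langle(c\cdot z)^2\rangle=\big[\sigma^2+O(\sqrt{KL^3/M})\big]\|c\|^2 .
\]
The second choice is $y_{ij}=z_iz_j-\sigma^2\delta_{ij}$, with $T=CK^2L^4$. Its covariance is bounded because ${\rm Var}\sum_{ij}B_{ij}z_iz_j\le C\sum_{ij}B_{ij}^2$ for every matrix $B$. Contraction with $c_ic_j$ gives
\[
\langle(c\cdot z)^4\rangle\le C(1+K^2L^5/M)\|c\|^4\ll\epsilon^2n\|c\|^4 .
\]
Finally, $Z=c'\cdot z-\langle c'\cdot z\rangle$ with $c_j'=c_j/\langle\xi_j\rangle$, and $|\langle c'\cdot z\rangle|\le L\sqrt{K/M}\,\|c'\|$. This proves Eq.~(\ref{g2}).

Near $\mathcal G$, the quantities in Eq.~(\ref{good}) are Lipschitz functions of $(\Theta,\psi)$, with constants bounded by a power of $n$. For a sufficiently large fixed $\mu$, the inequalities therefore hold with doubled right-hand sides on the set $\mathcal G'$ of points within a distance $2n^{-\mu}$ of $\mathcal G$. In the next three subsections we work on $\mathcal G'$, and we keep only the modes $j\le K$ until stated otherwise. By Eqs.~(\ref{g4}) and (\ref{ass2}), $3n/2\le NF(\gamma_K)\le3n$ and
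\begin{equation}
1/(Cn)\le\gamma_K-1\le C/n . \label{gap}
\end{equation}
In particular $X_j=0$ for $j\ge K$.

\subsection{Determination of the stationary state \label{state}}
We compare $q$ with $\tilde q_j=X_j/b$. By Eq.~(\ref{g3}), $\tilde Q\equiv\sum_j\tilde q_j=Q_0+O(\epsilon)$ and $\|\tilde q\|^2\le C/n$. Consider the region of $q\ge0$ in which
\begin{equation}
\|q-\tilde q\|^2\le1/n,\qquad|Q-Q_0|\le\epsilon . \label{region}
\end{equation}
There Eq.~(\ref{g2}) gives
\begin{equation}
\langle Y^2\rangle\le C/n,\qquad\langle Y^4\rangle\le C\epsilon^2/n , \label{Y}
\end{equation}
and hence $\langle|Y|^3\rangle\le C\epsilon/n$. We expand $\ln(1+Q+Y)$ to second order in $Y$. The remainder is at most $|Y|^3/3$, because the argument of the logarithm stays above 1. With $1+Q=a+O(\epsilon)$ we obtain
\begin{align}
\Phi(q)={}&[a\ln(1+Q)-Q]-\frac b2\|q-\tilde q\|^2+\frac b2\|\tilde q\|^2\nonumber\\
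&-\sum_jq_j(\gamma_j-1)_++O(\epsilon/n).
\end{align}
The term in square brackets has a nondegenerate maximum at $Q_0$. At the trial point $q^0=\tilde qQ_0/\tilde Q$ this maximum is attained, the last sum vanishes, and $\|q^0-\tilde q\|^2\le C\epsilon^2/n$. Every point of the region with $\Phi(q)\ge\Phi(q^0)$ therefore satisfies
\begin{equation}
(Q-Q_0)^2+\|q-\tilde q\|^2+\sum_jq_j(\gamma_j-1)_+\le C\epsilon/n . \label{close}
\end{equation}
At such a point both inequalities (\ref{region}) are strict. The set $\{\Phi\ge\Phi(q^0)\}$ is convex and contains $q^0$, so it cannot leave the region. The stationary state belongs to this set, and thus obeys Eqs.~(\ref{Y}) and (\ref{close}).

\subsection{Determination of the lasing modes \label{modes}}
Iterating Eq.~(\ref{dev}) once, we write the modal gain as $G_j=g-bq_j+e_j$, with
\[
e_j=\Big[bq_j-\frac{a\langle v_jY\rangle}{(1+Q)^2}\Big]+\frac{a\langle v_jY^2d\rangle}{(1+Q)^2}.
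\]
By Eq.~(\ref{g2}), the first part of the vector $e$ has norm at most $C\epsilon\|q\|$, and the second at most $C\langle Y^4\rangle^{1/2}$. Thus $\|e\|\le C\epsilon/\sqrt n$, and Eq.~(\ref{kkt}) becomes
\begin{equation}
bq_j=(g-\gamma_j+e_j)_+ . \label{fill}
\end{equation}
Multiplication by $q_j$ and summation give
\[
Q(g-1)=b\,q\cdot(q-\tilde q)+\sum_jq_j(\gamma_j-1)_+-q\cdot e ,
\]
so that, by Eq.~(\ref{close}),
\begin{equation}
|g-1|\le C\epsilon^{1/2}/n . \label{g}
\end{equation}

Let $A$ be the set of lasing modes and $A_0$ the set with $\gamma_j<1$. By Eq.~(\ref{fill}), a mode that belongs to just one of these sets has $|\gamma_j-1|\le|g-1|+|e_j|$. At most $C\epsilon n$ modes have $|e_j|>\epsilon^{1/2}/n$. At most $C\epsilon^{1/2}n$ modes have $|\gamma_j-1|\le C\epsilon^{1/2}/n$, by Eqs.~(\ref{lower}) and (\ref{g4}). Hence
\begin{equation}
|A\,\triangle\,A_0|\le C\epsilon^{1/2}n,\qquad|A_0|=n+O(\epsilon n). \label{sets}
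\end{equation}

We next check that the discarded modes do not lase. For $j>K$ the profile is independent of the $K$-mode state, and
\[
G_j-g=a\big\langle z_j(d-\langle d\rangle)\big\rangle/\langle\xi_j\rangle .
\]
Equations~(\ref{dev}) and (\ref{Y}) give $\langle(d-\langle d\rangle)^2\rangle\le C/n$. By Eq.~(\ref{subexp}), typically $|G_j-g|\le CL/\sqrt{nM}\le C\epsilon/n$ for all $j>K$. On the other hand, $\gamma_j-g\ge1/(Cn)$ by Eqs.~(\ref{gap}) and (\ref{g}). Typically, therefore, the $K$-mode state satisfies Eq.~(\ref{kkt}) for all $N$ modes and is the true state of the laser.

Equation~(\ref{means}) now follows. Its first two lines come from Eqs.~(\ref{sets}), (\ref{balance}) and (\ref{g}). For the third, $\gamma_j=1+O(\epsilon)$ for $j\le K$ by Eqs.~(\ref{g3}) and (\ref{gap}), while $\|q\|^2=(\kappa Q_0^2/n)[1+O(\epsilon^{1/2})]$ by Eqs.~(\ref{g3}) and (\ref{close}). Atypical realizations contribute negligibly, since always $N_l\le N$ and $W\le a$.

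\subsection{Calculation of the response \label{response}}
The error in Eq.~(\ref{g}) is larger than the fluctuation that we seek. We therefore turn to the derivatives of $g$.

The $K$-mode function $\Phi$ is smooth, and its Hessian $-a\langle u_iu_jd^2\rangle$ is negative definite. Its maximizer is thus locally Lipschitz in the disorder, and differentiable almost everywhere. At a point of differentiability, $\delta q_j=0$ for $j\notin A$, because $q_j$ is at its minimum there. For $j\in A$, Eq.~(\ref{kkt}) gives
\begin{align*}
\delta\gamma_j&=a\langle u_j\,\delta d\rangle+a\langle d\,\delta u_j\rangle,\\
\delta d&=-d^2\sum_{i\in A}(u_i\,\delta q_i+q_i\,\delta u_i).
\end{align*}
Let $R=\sum_{j\in A}\rho_ju_j$ be the combination of lasing profiles that minimizes $\langle d^2(1-R)^2\rangle$, and put $\rho_j=0$ for $j\notin A$. Then $\langle d^2(1-R)u_j\rangle=0$ for $j\in A$. If we write $\delta g=a\langle R\,\delta d\rangle+a\langle(1-R)\,\delta d\rangle$, the unknown $\delta q_i$ drop out. Using $\langle\delta u_j\rangle=0$ we find
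\begin{subequations}\label{resp}
\begin{align}
\delta g&=\sum_{j\in A}\big(\rho_j\,\delta\gamma_j-\langle h_j\,\delta u_j\rangle\big),\\
h_j&=a\rho_j(d-\langle d\rangle)+aq_jd^2(1-R).
\end{align}
\end{subequations}

To determine $\rho$, we introduce
\[
\Psi(\rho)=\Big(1-\sum_j\rho_j\Big)^2+\sigma^2\|\rho\|^2 .
\]
For arbitrary coefficients $\rho$, Eq.~(\ref{g2}) gives
\begin{align*}
\langle(1-R)^2\rangle&=[1+O(\epsilon)]\Psi,\\
\langle(1-R)^4\rangle^{1/2}&\le C\epsilon\sqrt n\,\Psi .
\end{align*}
By Eq.~(\ref{dev}), $|(1+Q)^2d^2-1|\le C|Y|$. The Cauchy--Schwarz inequality and Eq.~(\ref{Y}) then show that
\[
(1+Q)^2\langle d^2(1-R)^2\rangle=[1+O(\epsilon)]\,\Psi(\rho),
\]
uniformly in $\rho$. Among coefficients supported on $A$, $\Psi$ is minimal at $\rho_j^0=1/(|A|+\sigma^2)$. Moreover $\Psi(\rho^0)\le C/n$ and $\Psi(\rho)-\Psi(\rho^0)\ge\sigma^2\|\rho-\rho^0\|^2$. The true minimizer therefore has $\|\rho-\rho^0\|^2\le C\epsilon/n$. With Eq.~(\ref{sets}) we arrive at
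\begin{equation}
\Big\|\rho-\frac{\mathbf 1_{A_0}}n\Big\|^2\le\frac{C\epsilon^{1/2}}n,\qquad\langle(1-R)^2\rangle\le\frac Cn , \label{rho}
\end{equation}
where $\mathbf 1_{A_0}$ is the indicator of $A_0$.

Now let $H=g+n^{-1}\sum_jX_j$, with $g$ the $K$-mode gain. Its derivative with respect to $\gamma_j$ is the $j$th component of $\rho-\mathbf 1_{A_0}/n$. Equations~(\ref{lip}) and (\ref{rho}) give
\begin{equation}
\|\nabla_\Theta H\|^2\le C\epsilon^{1/2}/n^3 . \label{grad1}
\end{equation}
For the profiles, Eq.~(\ref{resp}) gives
\[
\frac{\partial H}{\partial\psi_{ji}(x)}=-\frac{2\psi_{ji}(x)}{mM\langle\xi_j\rangle}\big[h_j(x)-\langle u_jh_j\rangle\big].
\]
The squares of these derivatives, summed over $i$ and $x$, are at most $(C/M)\langle u_jh_j^2\rangle\le(CL/M)\langle h_j^2\rangle$. Since
\[
\sum_j\langle h_j^2\rangle\le C\|\rho\|^2\langle Y^2\rangle+C\|q\|^2\langle(1-R)^2\rangle\le\frac C{n^2},
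\]
we obtain
\begin{equation}
\|\nabla_\psi H\|^2\le\frac{CL}{Mn^2}\le\frac{C\epsilon^2}{n^3}. \label{grad2}
\end{equation}

\subsection{Calculation of the variance \label{variance}}
A locally Lipschitz function $J$ of independent standard Gaussian and exponential variables obeys the Poincar\'e inequality ${\rm Var}\,J\le4\,\overline{\|\nabla J\|^2}$ \cite{Bobkov,Boucheron}. We apply it to $J=\chi H$, with the cutoff
\[
\chi=\big[1-n^\mu\,{\rm dist}\big((\Theta,\psi),\mathcal G\big)\big]_+ .
\]
The cutoff vanishes outside $\mathcal G'$. Its gradient is at most $n^\mu$ and vanishes almost everywhere on $\mathcal G$. On $\mathcal G'$ we have $|H|\le C$, together with Eqs.~(\ref{grad1}) and (\ref{grad2}). Hence
\[
{\rm Var}\,J\le\frac{C\epsilon^{1/2}}{n^3}+Cn^{2\mu}\,{\rm Prob}(\text{not }\mathcal G)\le\frac{C\epsilon^{1/2}}{n^3}.
\]
For the full $N$-mode laser, $a-W+n^{-1}\sum_jX_j$ typically equals $J$, and it never exceeds $a+N$ in magnitude. This proves Eq.~(\ref{linear}).

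What remains is a sum of independent terms, with
\[
{\rm Var}\Big(\frac1n\sum_jX_j\Big)=\frac{N\,{\rm Var}\,X}{n^2}=\frac{b^2Q_0^2(\kappa-p)}{n^3}.
\]
Because $\kappa-p\ge3/4$, the remainder (\ref{linear}) changes the standard deviation only by a factor $1+O(\epsilon^{1/4})$. Division by $\overline W=Q_0+O(\epsilon^{1/2}/n)$ yields Eq.~(\ref{main}). By Eq.~(\ref{moments}), the summed third absolute central moments of the $X_j$, divided by $(N\,{\rm Var}\,X)^{3/2}$, are at most $C/\sqrt n$. Lyapunov's central limit theorem then shows that $(W-\overline W)/\sqrt{{\rm Var}\,W}$ tends in distribution to a standard Gaussian. This completes the proof.

\section{Results \label{results}}

\subsection{Probability of lasing \label{examples}}
By Eq.~(\ref{means}), the probability of lasing is asymptotically $p_l=F(g_0)$, so $n$ plays the role of $p_lN$ in Eq.~(\ref{old}). It is set by the clamped gain $g_0$, not by the unsaturated gain $a$. For $r\to1$ and $\sigma^2=2$, Eq.~(\ref{level}) reduces to the mode-number condition of Ref.~\cite{Misirpashaev}. At stronger pumping its right-hand side is smaller than theirs by the factor $1/r$.

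Two standard distributions satisfy our assumptions. The first is a fixed distribution with a lower edge $0<\gamma_{\min}<a$, near which the density is continuous and asymptotically proportional to $(\gamma-\gamma_{\min})^{\alpha-1}$, with $\alpha>0$. Near the edge $F/F'\simeq(\gamma-\gamma_{\min})/\alpha$. For $N\to\infty$, Eq.~(\ref{level}) gives $g_0-\gamma_{\min}\propto1/n$ and $n\propto N^{1/(1+\alpha)}$. Equations~(\ref{ass1}) and (\ref{ass2}) then hold for any fixed ratio $M/N\ge1$, and
\begin{equation}
\kappa\to\frac{2(\alpha+1)}{\alpha+2}.
\end{equation}

The second is the $\chi^2$ distribution of a weakly open cavity with $\nu$ channels \cite{Misirpashaev}, with a fixed mean below $a$. Let $\nu\to\infty$ with $N/\sqrt\nu$ fixed, and large enough that $p<1/4$. The distribution becomes Gaussian, with a width proportional to $\nu^{-1/2}\propto1/n$. Its density is log-concave, so $F/F'$ is increasing, and Eq.~(\ref{ass2}) holds. In both examples $1\le\kappa\le2$ in the limit.

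\subsection{Intrinsic fluctuations of the detected light}
Combining Eqs.~(\ref{split}), (\ref{ipr}) and (\ref{main}), we obtain the formula that replaces Eq.~(\ref{old}):
\begin{equation}
f_I^2=\left[\frac{s^2\kappa}{n}+\frac{\sigma^4(\kappa-p)}{r^2n^3}\right][1+O(\epsilon^{1/4})]. \label{final}
\end{equation}
It holds uniformly in $s$. The first term has the form of Eq.~(\ref{old}), but its origin is different. It describes how a nearly fixed total power is divided among modes that are seen with unequal efficiency. It vanishes for a detector that treats all modes alike, such as an ideal integrating sphere. The two terms are comparable when $s$ is of order $1/n$.

The distinction can be tested with two detectors. Suppose that they view disjoint spectral windows within a flat part of the gain curve, so that $\eta_j\eta_j'=0$ for every mode. The averaging that led to Eq.~(\ref{split}) now gives
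\begin{equation}
\frac{{\rm Cov}(I,I')}{\overline I\;\overline{I'}}=-\frac\kappa n\,[1+O(\epsilon^{1/2})]. \label{cov}
\end{equation}
Independent modes of equal power would give $-1/N$, smaller by a factor $p/\kappa$. Equation~(\ref{cov}) also offers a way to measure the effective number $n/\kappa$ of lasing modes without resolving them.

\subsection{Comparison with experiment}
For nanosecond pumping, Ref.~\cite{Molen} reports $p_l=0.07$ and $N=746$, or $n\approx52$. Equation~(\ref{old}) then gives 14\%, and $(18\pm3)\%$ was measured. With $\sigma^2\le2$, $\kappa\le2$ and $r>1$, the leading term of Eq.~(\ref{main}) is below 0.8\% for the same $n$.

That experiment recorded the peak of the spectrum in one collection direction, not the total output. Within our model its fluctuations would be partition noise, with $s^2\kappa\approx1.7$. This comparison is only indicative. We have not derived $s$ for that setup, the quoted $p_l$ was inferred without spatial hole burning, and our error bounds are asymptotic and give no useful control at $n=52$.

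The theory is also limited to the stationary state of Eq.~(\ref{rate}) with extended modes. It does not cover short pump pulses or the heavy-tailed regime of Refs.~\cite{Lepri,Ignesti}. If part of the loss is absorption, $W$ is the total stimulated emission, and Eq.~(\ref{final}) applies only when the radiated fraction of a mode is independent of its decay rate and profile.

\section{Conclusions}
We have derived the intrinsic fluctuations of a many-mode random laser from the rate equations, with saturation to all orders and with random overlaps between the modes. The total output is asymptotically Gaussian. Its relative fluctuation is $(\sigma^2/r)\sqrt{\kappa-p}\,n^{-3/2}$, which is smaller than the result of mode counting by a factor of order $n$.

Fluctuations of order $n^{-1/2}$ appear when the detection is selective, and they are accompanied by anticorrelations between spectral windows. In this regime the shot-to-shot stability of a random laser can be improved by collecting its modes uniformly, down to the limit set by Eq.~(\ref{main}).

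\begin{thebibliography}{99}
\bibitem{Letokhov} V. S. Letokhov, Sov. Phys. JETP \textbf{26}, 835 (1968).
\bibitem{Lawandy} N. M. Lawandy, R. M. Balachandran, A. S. L. Gomes, and E. Sauvain, Nature \textbf{368}, 436 (1994).
\bibitem{Anglos} D. Anglos \textit{et al.}, J. Opt. Soc. Am. B \textbf{21}, 208 (2004).
\bibitem{Lepri} S. Lepri, S. Cavalieri, G.-L. Oppo, and D. S. Wiersma, Phys. Rev. A \textbf{75}, 063820 (2007).
\bibitem{Ignesti} E. Ignesti \textit{et al.}, Phys. Rev. A \textbf{88}, 033820 (2013).
\bibitem{Molen} K. L. van der Molen, A. P. Mosk, and A. Lagendijk, Phys. Rev. A \textbf{74}, 053808 (2006); arXiv:cond-mat/0606318.
\bibitem{Misirpashaev} T. Sh. Misirpashaev and C. W. J. Beenakker, Phys. Rev. A \textbf{57}, 2041 (1998).
\bibitem{Hackenbroich} G. Hackenbroich, J. Phys. A \textbf{38}, 10537 (2005).
\bibitem{Zaitsev} O. Zaitsev, Phys. Rev. A \textbf{74}, 063803 (2006).
\bibitem{Tureci} H. E. T\"ureci, L. Ge, S. Rotter, and A. D. Stone, Science \textbf{320}, 643 (2008).
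\bibitem{ZDS} O. Zaitsev, L. Deych, and V. Shuvayev, Phys. Rev. Lett. \textbf{102}, 043906 (2009).
\bibitem{Ge} L. Ge, Y. D. Chong, and A. D. Stone, Phys. Rev. A \textbf{82}, 063824 (2010).
\bibitem{Merrill} J. W. Merrill, H. Cao, and E. R. Dufresne, Phys. Rev. A \textbf{93}, 021801 (2016).
\bibitem{Baer} T. M. Baer, arXiv:2605.13745 (2026).
\bibitem{Haken} H. Haken and H. Sauermann, Z. Phys. \textbf{173}, 261 (1963).
\bibitem{MacArthur} R. MacArthur, Theor. Popul. Biol. \textbf{1}, 1 (1970).
\bibitem{Hsu} S. B. Hsu, SIAM J. Appl. Math. \textbf{34}, 760 (1978).
\bibitem{Tikhonov} M. Tikhonov and R. Monasson, Phys. Rev. Lett. \textbf{118}, 048103 (2017).
\bibitem{Tropp} J. A. Tropp, Found. Comput. Math. \textbf{12}, 389 (2012).
\bibitem{Vershynin} R. Vershynin, \textit{High-Dimensional Probability} (Cambridge University Press, Cambridge, 2018), Sec.~2.8.
\bibitem{Bobkov} S. Bobkov and M. Ledoux, Probab. Theory Relat. Fields \textbf{107}, 383 (1997).
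\bibitem{Boucheron} S. Boucheron, G. Lugosi, and P. Massart, \textit{Concentration Inequalities} (Oxford University Press, Oxford, 2013), Chap.~3.
\end{thebibliography}

\end{document}
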